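\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bI}{\mathbb{I}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Mixed-norm estimates via increments in time]{Mixed-norm estimates for parabolic mixed boundary value problems via increments in time}
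\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L_{q,p}$-solvability theorem of Choi, Dong, and Li for parabolic Dirichlet-conormal problems in Reifenberg-flat cylinders. The proof also removes their restrictions on $q$ when the separation depends on time.
\end{abstract}

\maketitle

\section{Introduction}

Fix a possibly unbounded domain $\Omega\subset\bR^d$, $d\ge2$, and $T\in(-\infty,\infty]$. Suppose that the lateral boundary of $\cQ^T=(-\infty,T)\times\Omega$ consists of a Dirichlet part $\cD^T$ and a conormal part $\cN^T$, which meet along a set $\Gamma^T$ that may move with time. This paper concerns the problem
\begin{equation}\label{eq:problem}
\begin{cases}
-u_t+D_i(a^{ij}D_ju)-\lambda u=D_ig_i+f&\text{in }\cQ^T,\\
a^{ij}D_ju\,n_i=g_in_i&\text{on }\cN^T,\\
u=0&\text{on }\cD^T,
\end{cases}
\end{equation}
with data in $L_{q,p}=L_q^t(L_p^x)$. The coefficients are symmetric, uniformly elliptic, and of small mean oscillation. The domain is Reifenberg-flat, and at small scales the separation $\Gamma$ lies near a Lipschitz graph in $m$ variables, $0\le m\le d-2$.

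Choi, Dong, and Li \cite{CDL22} solved \eqref{eq:problem} for $q=p$ and
\begin{equation}\label{eq:p}
\frac{2(m+2)}{m+3}<p<\frac{2(m+2)}{m+1}.
\end{equation}
Starting from that result, they obtained mixed-norm solvability in \cite[Theorem 2.3]{CDL23} for the same $p$ and
\[
p<q<\frac{2p}{(m+1)(p-2)_+},
\]
and for all $q\in(1,\infty)$ if $\Gamma$ does not move. The case of a moving separation with $p>2$ and large $q$ was left open \cite[Remark 2.4]{CDL23}. We give a simpler passage from the unmixed theorem to the mixed one. It covers every $q\in(1,\infty)$, whether or not $\Gamma$ moves, and so it settles that case as well.

Among earlier results, Savar\'e \cite{Sav} treated moving boundary conditions in $L_2$-based spaces. Maximal regularity with a fixed separation was studied in \cite{HR,HDR} and, for coefficients that are rough in time and exponents near $2$, in \cite{DER}. For autonomous problems, maximal regularity is well known not to depend on the time exponent. For general non-autonomous problems in divergence form it does depend on it \cite{BMV}, so the smallness assumptions have to enter the argument.

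The proof in \cite{CDL23} decomposes the solution three times in order to compare it with a solution of a problem with constant coefficients and a stationary separation. It needs reverse H\"older inequalities, obtained by a bootstrap and Agmon's method, and estimates for the time derivative of the comparison solution. It then applies the ink spots lemma. The stationary separation need not be flat, so the comparison problem is solved only in $L_2$. For this reason exponents $p>2$ are reached by interpolation, which restricts $q$.

We use none of these steps, and instead compare $u$ with its own translate in time. Suppose for a moment that $a^{ij}$ and $\Gamma$ are independent of $t$. Then $w=u(\cdot+h,\cdot)-u$ solves a problem of the same form, and a cut-off $\eta(t)$ at scale $R^2$ creates just one new term, $\eta'w$. Since $w$ is an integral of $u_t$, the equation puts this term in divergence form with a factor $|h|/R^2$. The unmixed estimate then bounds $Dw$. In general there is also an error, which is $|Du|+\sqrt\lambda|u|$ times a bounded function of small mean. One use of the unmixed theorem with an exponent slightly above $p$ controls it. Thus the spatial norm of the solution has small relative mean oscillation in $t$, and higher integrability follows. We never change the coefficients or the partition of the boundary, and $p=2$ plays no special role.

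Several ingredients are borrowed. Applying a real-variable argument to the spatial norm as a function of $t$ is an idea of Krylov \cite{Kry}, also used in \cite{CDL23}. The cut-off near $\Gamma$, combined with a Poincar\'e inequality in a thin region, comes from \cite{CDL21,CDL22,CDL23}. The step from small relative oscillation to higher integrability is a form of the Gurov--Reshetnyak lemma \cite{GR}; see also \cite{Iwa,BKM}. We include its proof. Apart from textbook facts, we quote only the unmixed theorem of \cite{CDL22} and the elliptic Poincar\'e inequality in Reifenberg-flat domains. Both also underlie \cite{CDL23}.

Section \ref{S2} contains the definitions and the theorem. Section \ref{S3} collects the quoted results and some standard consequences. The main argument is in Section \ref{S4}, and existence and uniqueness are deduced in Section \ref{S5}.

\section{Notation and main result}\label{S2}

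Points of $\bR^{d+1}$ are written $X=(t,x)$. Let $\cQ=\bR\times\Omega$, let $\cD$ be a relatively open subset of $\partial\cQ$, and put $\cN=\partial\cQ\setminus\cD$ and $\Gamma=\overline{\cD}\cap\cN$. A superscript $T$ means intersection with $\{t<T\}$. Since $\overline{\cD}$ and $\cN$ are closed, a connected subset of $\partial\cQ$ that meets both of them also meets $\Gamma$. We set
\begin{align*}
\Omega_R(x)&=\Omega\cap B_R(x),& E_R&=\{x\in\Omega:\dist(x,\partial\Omega)<R\},\\
\bQ_R(X)&=(t-R^2,t+R^2)\times B_R(x),&\cC_R(X)&=\cQ\cap\bQ_R(X).
\end{align*}
The mean of $u$ over a set $Q$ is $(u)_Q$, and $\bI_Q$ is the indicator of $Q$. The norm of $L_{q,p}=L_q((-\infty,T);L_p(\Omega))$ is $\|\cdot\|_{q,p}$. Here and below a repeated index $p,p$ is shortened to $p$.

Let $C^\infty_{\cD}$ consist of the restrictions to $\cQ^T$ of those functions in $C_c^\infty(\bR^{d+1})$ that vanish near $\cD^T$. Its closure in the norm $\|u\|_{q,p}+\|Du\|_{q,p}$ is denoted by $W_{q,p}$; this is the space $W^{0,1}_{q,p,\cD^T}(\cQ^T)$ of \cite{CDL23}. A \emph{test function} is an element of $C^\infty_{\cD}$ that vanishes at $t=T$ if $T<\infty$. For $\lambda>0$ we write
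\[
\nabla u=\nabla_\lambda u=(Du,\sqrt\lambda\,u),\qquad U=|\nabla u|,\qquad F=(g,-f/\sqrt\lambda).
\]
With $a=(a^{ij})$ and the block matrix $A=\operatorname{diag}(a,1)$, put
\[
\fb(u,\varphi)=\fb_\lambda(u,\varphi)=\int(-u\varphi_t+A\nabla u\cdot\nabla\varphi).
\]
Integrals with no indicated domain are over $\cQ^T$. A function $u\in W_{q,p}$ \emph{solves} \eqref{eq:problem} if
\begin{equation}\label{eq:weak}
\fb(u,\varphi)=\int F\cdot\nabla\varphi\qquad\text{for all test functions }\varphi.
\end{equation}
By a cut-off in $t$, it is enough to check this for $\varphi$ vanishing near $t=T$.

The space $\cH^1_{q,p,\cD^T}(\cQ^T)$ consists of all $u\in W_{q,p}$ such that $\int u\varphi_t=\int G\cdot\nabla\varphi$ for some $G\in L_{q,p}^{d+1}$ and all test functions $\varphi$. A solution in $W_{q,p}$ with data in $L_{q,p}$ automatically belongs to it, so the proofs will mention only $W_{q,p}$.

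\subsection{Assumptions and main result}

Fix $\Lambda,R_0\in(0,1]$, $M\in(0,\infty)$, and $m\in\{0,\ldots,d-2\}$. The matrix $a$ is measurable and symmetric, with $a\xi\cdot\xi\ge\Lambda|\xi|^2$ and $|a^{ij}|\le\Lambda^{-1}$ on $\bR^{d+1}$. The next two assumptions are those of \cite{CDL22,CDL23}.

\begin{assumption}[$\theta$]\label{A1}
The inequality $(|a^{ij}-(a^{ij})_Q|)_Q\le\theta$ holds on every cylinder $Q=(t-R^2,t)\times\Omega_R(x)$ with $(t,x)\in\overline{\cQ}$ and $0<R\le R_0$.
\end{assumption}

\begin{assumption}[$\gamma;m,M$]\label{A2}
The following hold for $0<R\le R_0$.
\begin{enumerate}[$(a)$]
\item Each $x_0\in\partial\Omega$ is the origin of an orthonormal coordinate system, which may depend on $R$, in which
\[
B_R\cap\{y^1>\gamma R\}\subset\Omega\cap B_R\subset\{y^1>-\gamma R\}.
\]
\item If $X_0=(t_0,x_0)\in\Gamma$, this system can be chosen together with an $M$-Lipschitz function $\phi=\phi(y^3,\ldots,y^{m+2})$, $\phi(0)=0$, so that a point $(s,y)\in\partial\cQ\cap\bQ_R(X_0)$ lies in $\cD$ if $y^2>\phi+\gamma R$, and in $\cN$ if $y^2<\phi-\gamma R$. For $m=0$ we take $\phi=0$.
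\end{enumerate}
\end{assumption}

The following theorem contains both assertions of \cite[Theorem 2.3]{CDL23}.

\begin{theorem}\label{thm:main}
Let $p$ satisfy \eqref{eq:p} and let $q\in(1,\infty)$. There are $\theta,\gamma\in(0,1)$ and $C>0$, depending only on $d,\Lambda,M,p,q$, and $\lambda_0>0$, depending also on $R_0$, with the following property. Under Assumptions \ref{A1} and \ref{A2}, for $T\in(-\infty,\infty]$, $\lambda\ge\lambda_0$, and $g_i,f\in L_{q,p}$, problem \eqref{eq:problem} has exactly one solution $u\in\cH^1_{q,p,\cD^T}(\cQ^T)$, and
\[
\|Du\|_{q,p}+\lambda^{1/2}\|u\|_{q,p}\le C\|g\|_{q,p}+C\lambda^{-1/2}\|f\|_{q,p}.
\]
\end{theorem}

\section{Preliminary estimates}\label{S3}

\begin{notation}
Constants implicit in $\lesssim$ depend only on $d,\Lambda,M$ and the integrability exponents. The letter $K\ge1$ denotes constants that depend only on $d,M$ and may change from line to line. A radius is \emph{small} if it is at most $c_0R_0$, where $c_0=c_0(d,M)>0$ is chosen so that all the dilated radii below are at most $R_0/8$.
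\end{notation}

\subsection{\texorpdfstring{$\cH^1_p$}{H1p} solvability and uniqueness}

\begin{theorem}[{\cite[Theorem 2.4$(a)$]{CDL22}}]\label{thm:Lp}
Let $p$ satisfy \eqref{eq:p}. Suppose that Assumptions \ref{A1} and \ref{A2} hold with $\theta,\gamma$ sufficiently small in terms of $d,\Lambda,M,p$, and that $\lambda\ge\lambda_0(d,\Lambda,M,p,R_0)$. Then, for every $T\in(-\infty,\infty]$ and $F\in L_p^{d+1}$, equation \eqref{eq:weak} has exactly one solution $u\in W_p$, and $\|\nabla u\|_p\lesssim\|F\|_p$.
\end{theorem}

Until the end of Section \ref{S4} we fix $p$ and $\hat p=\hat p(d,m,p)$ in the range \eqref{eq:p}, with
\[
0<\alpha:=\frac1p-\frac1{\hat p}<\frac1{d+2}.
\]
We assume that $\gamma\le1/48$, that $\lambda\ge1$, and that Theorem \ref{thm:Lp} applies to both exponents.

By the Hahn--Banach theorem, a linear functional on test functions that is bounded by $\|\nabla\varphi\|_{p'}$ has the form $\int G\cdot\nabla\varphi$ with $\|G\|_p\le1$. Hence Theorem \ref{thm:Lp} gives
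\begin{equation}\label{eq:apriori}
\|\nabla w\|_p\lesssim\sup\{|\fb(w,\varphi)|:\varphi\text{ a test function},\ \|\nabla\varphi\|_{p'}\le1\},\qquad w\in W_p.
\end{equation}
We shall combine this with the product rule for a smooth function $\zeta$:
\begin{equation}\label{eq:product}
\fb(\zeta w,\varphi)=\fb(w,\zeta\varphi)+\int\big(\zeta_tw\varphi+w\,aD\zeta\cdot D\varphi-\varphi\,aDw\cdot D\zeta\big).
\end{equation}

\begin{lemma}\label{lem:unique}
Let $u$ be a finite sum of elements of spaces $W_{q,r}$ with $q,r\in[p,\infty)$. If $\fb(u,\varphi)=0$ for all test functions $\varphi$, then $u=0$.
\end{lemma}

\begin{proof}
Let $\zeta=\exp(-\varepsilon\sqrt{1+|X|^2})$. H\"older's inequality shows that $\zeta u\in W_p$. As $|\zeta_t|,|D\zeta|\le\varepsilon\zeta$, formulas \eqref{eq:apriori} and \eqref{eq:product} give $\|\zeta U\|_p\lesssim\varepsilon\|\zeta U\|_p<\infty$. Take $\varepsilon$ small.
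\end{proof}

\subsection{Poincar\'e inequalities}

From here to the end of Section \ref{S4}, $T=\infty$. Let $x\in\overline\Omega$ and $\rho\le R_0/8$. By Assumption \ref{A2}$(a)$, the set $\Omega_\rho(x)$ contains a ball of radius $\rho/8$. For smooth $v$ and $1<r<\infty$ we have
\begin{equation}\label{eq:poincare}
\|v-(v)_{\Omega_\rho(x)}\|_{L_r(\Omega_\rho(x))}\lesssim\rho\|Dv\|_{L_r(\Omega_{5\rho}(x))}.
\end{equation}
If $v$ vanishes near $\partial\Omega\cap B_{\beta\rho}(y)$, where $y\in\partial\Omega$ and $B_{\beta\rho}(y)\subset B_\rho(x)$, then the mean can be omitted, and the constant depends also on $\beta$. These statements follow by H\"older's inequality from the Sobolev--Poincar\'e inequalities in \cite[Theorem 3.5]{CDK} and \cite[Corollary 3.2]{CDL21}. (The former is stated at boundary points. If $B_\rho(x)\not\subset\Omega$, use it with radius $2\rho$ at a point of $\partial\Omega\cap B_\rho(x)$.)

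The next two lemmas are variants of inequalities in \cite[Section 3.2]{CDL22}. We prove them in the form that we need. Put
\[
\Sigma(t,R)=\{x:(s,x)\in\Gamma\text{ for some $s$ with }|s-t|\le R^2\}.
\]

\begin{lemma}\label{lem:hardy}
Let $R$ be small, $\gamma R\le\rho\le R$, $1<r<\infty$, and $v\in C^\infty_{\cD}$. If $(t_0,x_0)\in\overline{\cD}$ and $|t-t_0|\le R^2$, then
\begin{equation}\label{eq:dirichlet}
\|v(t,\cdot)\|_{L_r(\Omega_\rho(x_0))}\lesssim\rho\|Dv(t,\cdot)\|_{L_r(\Omega_{K\rho}(x_0))}.
\end{equation}
Consequently, for every $t$,
\begin{equation}\label{eq:hardy}
\|v(t,\cdot)\|_{L_r(\{x\in\Omega:\,\dist(x,\Sigma(t,R))<\rho/2\})}\lesssim\rho\|Dv(t,\cdot)\|_{L_r(E_{K\rho})}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:dirichlet}, it suffices to find $y\in\partial\Omega$ with $|y-x_0|\le K\rho$ and $\{t\}\times(\partial\Omega\cap B_\rho(y))\subset\cD$. If $y=x_0$ fails, there is $(t,x)\in\cN$ with $|x-x_0|<\rho$.

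For two boundary points at distance $\delta\le\rho$, Assumption \ref{A2}$(a)$ with radius $2\delta$ gives a boundary point within $3\gamma\delta\le\delta/16$ of their midpoint. Repeated insertion of such points produces a curve in $\partial\Omega\cap B_{2\rho}(x_0)$ from $x_0$ to $x$. By connectedness there is $(t_1,x_1)\in\Gamma$ with $x_1$ on this curve and $t_1$ between $t_0$ and $t$.

Use the coordinates of Assumption \ref{A2}$(b)$ at $(t_1,x_1)$, with radius $R'=2(M+2)R$. There is a boundary point
\[
y=(y^1,(M+1)\rho+\gamma R',0,\ldots,0),\qquad |y^1|\le\gamma R'.
\]
The ball $B_\rho(y)$ lies in $B_{R'}\cap\{z:z^2>\phi+\gamma R'\}$, and $\gamma R'\le K\rho$. So $y$ is as required.

To get \eqref{eq:hardy}, sum the $r$th powers of \eqref{eq:dirichlet} over a maximal $\rho/2$-separated subset of $\Sigma(t,R)$.
\end{proof}

By density, Lemma \ref{lem:hardy} holds for $v\in W_{q,r}$ and almost every $t$.

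\begin{lemma}\label{lem:sobolev}
Let $u\in W_p$ satisfy \eqref{eq:weak} with $F\in L_p^{d+1}$, and put $H=U+|F|$. Let $X_0\in\cQ$ and let $R$ be small. Set $c=0$ if $\bQ_R(X_0)$ meets $\cD$, and $c=(u)_{\cC_R(X_0)}$ otherwise. Then
\[
(|u-c|^{\hat p})^{1/\hat p}_{\cC_R(X_0)}\lesssim R(1+\sqrt\lambda R)(H^p)^{1/p}_{\cC_{KR}(X_0)}.
\]
\end{lemma}

\begin{proof}
If $\bQ_R(X_0)$ meets $\cD$, then \eqref{eq:dirichlet}, with both radii equal to $2R$, bounds $|(u)_{\cC_R(X_0)}|$ by the right-hand side. So we may take $c=(u)_{\cC_R(X_0)}$ in both cases.

Let $X=(t,x)\in\cC_R(X_0)$ and $\rho\le2R$. Choose $\psi\in C_c^\infty(\Omega_\rho(x))$ with integral one and $|\psi|+\rho|D\psi|\lesssim\rho^{-d}$. By \eqref{eq:weak}, the function $\bar u(s)=\int_\Omega u(s,\cdot)\psi$ satisfies
\[
|\bar u'(s)|\lesssim(\rho^{-1}+\sqrt\lambda)(H(s,\cdot))_{\Omega_\rho(x)}.
\]
Estimating $u(s,\cdot)-\bar u(s)$ by \eqref{eq:poincare}, we obtain
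\[
(|u-(u)_{\cC_\rho(X)}|^p)^{1/p}_{\cC_\rho(X)}\lesssim\rho(1+\sqrt\lambda R)(H^p)^{1/p}_{\cC_{5\rho}(X)}.
\]
Telescoping over $\rho_k=2^{1-k}R$ gives, for almost every $X\in\cC_R(X_0)$,
\[
|u(X)-c|\lesssim R(1+\sqrt\lambda R)\sum_{k\ge0}2^{-k}G_k(X)^{1/p},\qquad G_k(X)=(H^p)_{\cC_{5\rho_k}(X)}.
\]
Let $L=(H^p)_{\cC_{11R}(X_0)}$. On $\cC_R(X_0)$, the mean of $G_k$ is $\lesssim L$ by Fubini's theorem, and $G_k\lesssim2^{k(d+2)}L$. Hence $(G_k^{\hat p/p})^{1/\hat p}_{\cC_R(X_0)}\lesssim2^{k(d+2)\alpha}L^{1/p}$. Since $(d+2)\alpha<1$, we can sum in $k$.
\end{proof}

\section{Higher integrability of \texorpdfstring{$\cH^1_p$}{H1p} solutions}\label{S4}

The goal of this section is the following estimate.

\begin{proposition}\label{prop:main}
Let $q\in(p,\infty)$. Suppose that $\theta,\gamma$ are sufficiently small in terms of $d,\Lambda,M,p,q$, and that $\lambda$ is sufficiently large in terms of these quantities and $R_0$. If $u\in W_p$ satisfies \eqref{eq:weak} with $F\in(L_p\cap L_{q,p})^{d+1}$, then $\|U\|_{q,p}\lesssim\|F\|_{q,p}$.
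\end{proposition}

Throughout the section, $u\in W_p$ satisfies \eqref{eq:weak} with $F\in L_p^{d+1}$. We write $\tau_hv(t,x)=v(t+h,x)$ and, for a given $t_0\in\bR$,
\[
S_R=(t_0-R^2,t_0+R^2)\times\Omega.
\]

\subsection{Increments in time}

\begin{lemma}\label{lem:increment}
Let $R$ be small and $|h|\le R^2$. Then
\begin{equation}\label{eq:increment}
\|\tau_h\nabla u-\nabla u\|_{L_p(S_R)}\lesssim\frac{|h|}{R^2}\|U\|_{L_p(S_{2R})}+\|F\|_{L_p(S_{2R})}+\|\omega U\|_{L_p(S_{2R})},
\end{equation}
where $\omega=|a-\tau_{-h}a|+\bI_{E_{K\gamma R}}$. Moreover, $\omega\lesssim1$ and $(\omega)_{\cC_R(X)}\lesssim\theta+\gamma$ for all $X\in\cQ$.
\end{lemma}

\begin{proof}
We start with the mean of $\omega$. Both $\cC_R(X)$ and its translate lie in $(t-2R^2,t+2R^2)\times\Omega_{2R}(x)$, to which Assumption \ref{A1} applies. By Assumption \ref{A2}$(a)$, the set $E_{K\gamma R}\cap B_R(x)$ lies between two parallel hyperplanes at distance $\lesssim\gamma R$. This proves the last assertion.

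Assume $t_0=0$, and let $\Sigma=\Sigma(0,2R)$ and $E=E_{K\gamma R}$. Choose a smooth $\chi=\chi(x)$ with values in $[0,1]$ such that
\[
\chi=0\text{ near }\Sigma,\qquad\chi=1\text{ where }\dist(x,\Sigma)\ge\gamma R,\qquad|D\chi|\lesssim(\gamma R)^{-1}.
\]
In particular, $\chi=1$ on $\Omega\setminus E$. For $|t|\le4R^2$ we have $\Sigma\subset\Sigma(t,3R)$. Thus \eqref{eq:hardy}, with the radii $3R$ and $3\gamma R$, gives
\begin{equation}\label{eq:chi}
\|vD\chi\|_{L_r(S_{2R})}\lesssim\|\bI_EDv\|_{L_r(S_{2R})},\qquad v\in W_r,\quad r\in\{p,p'\}.
\end{equation}
Choose also $\eta\in C_c^\infty((-2R^2,2R^2))$ with $\eta=1$ on $(-R^2,R^2)$ and $|\eta|+R^2|\eta'|\lesssim1$.

For $x\in\partial\Omega\cap\operatorname{supp}\chi$, the segment $[-4R^2,4R^2]\times\{x\}$ misses $\Gamma$, so it lies entirely in $\cD$ or entirely in $\cN$. Therefore, if $\varphi$ is a test function and $|s|\le R^2$, then
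\[
\eta\chi\tau_s\varphi,\qquad\tau_s(\eta\chi\varphi),\qquad\tau_s(\eta'\chi\varphi)
\]
are test functions as well. In particular, $w=\tau_hu-u$ satisfies $\eta\chi w\in W_p$.

Let $\psi$ be $\eta\chi\varphi$ or $\eta'\chi\varphi$. Testing \eqref{eq:weak} with $\tau_{-s}\psi$ gives
\[
\frac{d}{ds}\int(\tau_su)\psi=-\int(\tau_su)\psi_t=\int\tau_s(F-A\nabla u)\cdot\nabla\psi.
\]
We use this in two ways. Subtracting the second equality at $s=0$ from the same equality at $s=h$, we get
\begin{equation}\label{eq:first}
\fb(w,\psi)=\int\big(\tau_hF-F-(\tau_hA-A)\tau_h\nabla u\big)\cdot\nabla\psi.
\end{equation}
Integrating in $s$ instead, we get
\begin{equation}\label{eq:second}
\int w\psi=\int_0^h\!\!\int\tau_s(F-A\nabla u)\cdot\nabla\psi\,dX\,ds.
\end{equation}

Now let $\|\nabla\varphi\|_{p'}\le1$. By \eqref{eq:chi}, the norms of $\varphi D\chi$ and $\nabla(\chi\varphi)$ in $L_{p'}(S_{2R})$ are $\lesssim1$. The product rule \eqref{eq:product} reads
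\[
\fb(\eta\chi w,\varphi)=\fb(w,\eta\chi\varphi)+\int w\,\eta'\chi\varphi+\int\eta\big(w\,aD\chi\cdot D\varphi-\varphi\,aDw\cdot D\chi\big).
\]
By \eqref{eq:first}, \eqref{eq:second}, and \eqref{eq:chi}, respectively, the three terms are bounded by constant multiples of
\[
\|F\|+\|\omega U\|,\qquad|h|R^{-2}(\|F\|+\|U\|),\qquad\|\bI_EU\|,
\]
with all norms taken in $L_p(S_{2R})$. So \eqref{eq:apriori} bounds $\|\nabla(\eta\chi w)\|_p$ by the right-hand side of \eqref{eq:increment}. Finally,
\[
|\nabla w|\le|\nabla(\eta\chi w)|+|wD\chi|+\bI_E|\nabla w|\quad\text{in }S_R,
\]
and by \eqref{eq:chi} the last two terms contribute $\lesssim\|\bI_EU\|_{L_p(S_{2R})}$.
\end{proof}

\subsection{The error term}

The next lemma shows that $U$ cannot concentrate on a set of small density unless $F$ is large.

\begin{lemma}\label{lem:error}
Let $\kappa\in(0,1)$, let $R$ be small, and suppose that $\lambda\le(\kappa R)^{-2}$. If $0\le\omega\le1$ and $(\omega)_{\cC_R(X)}\le\kappa^{3/\alpha}$ for all $X\in\cQ$, then
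\[
\|\omega U\|_{L_p(S_{2R})}\lesssim\kappa\|U\|_{L_p(S_{KR})}+\|F\|_{L_p(S_{KR})}.
\]
\end{lemma}

\begin{proof}
Cover $S_{2R}$ by cylinders $\cC_R(X_0)$, $X_0\in S_{2R}$, whose $K$-fold dilates have bounded overlap. It suffices to prove the estimate with $\cC_R$ and $\cC_{KR}$ in place of $S_{2R}$ and $S_{KR}$, where we omit the center $X_0$.

Take $\zeta\in C_c^\infty(\bQ_{2R})$ with $\zeta=1$ on $\bQ_R$ and $|\zeta|+R|D\zeta|+R^2|\zeta_t|\lesssim1$. Let $c$ be the constant of Lemma \ref{lem:sobolev} for the radius $2R$. Either $c=0$ or $\zeta\in C^\infty_{\cD}$, so $w=\zeta(u-c)\in W_p$. We write the equation for $w$ with the larger parameter $\mu=(\kappa R)^{-2}$. By \eqref{eq:product}, $\fb_\mu(w,\cdot)=\ell_1+\ell_2$, where
\begin{align*}
\ell_1(\varphi)&=\int\big(F\cdot\nabla_\lambda(\zeta\varphi)-\varphi\,aDu\cdot D\zeta\big),\\
\ell_2(\varphi)&=\int(u-c)\big((\zeta_t+(\mu-\lambda)\zeta)\varphi+aD\zeta\cdot D\varphi\big)-\lambda c\int\zeta\varphi.
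\end{align*}
Theorem \ref{thm:Lp} provides $w_1\in W_p$ and $w_2\in W_{\hat p}$ with $\fb_\mu(w_i,\cdot)=\ell_i$. By Lemma \ref{lem:unique}, $w=w_1+w_2$. Hence
\[
U\le|\nabla_\mu w_1|+V\quad\text{in }\cC_R,\qquad\text{where }V=|\nabla_\mu w_2|+\sqrt\lambda|c|.
\]
Since $\lambda\le\mu$ and $|D\zeta|\lesssim\kappa\sqrt\mu$, the $L_p$ estimate gives
\[
\|\nabla_\mu w_1\|_p\lesssim\|F\|_{L_p(\cC_{2R})}+\kappa\|U\|_{L_p(\cC_{2R})}.
\]
The $L_{\hat p}$ estimate, Lemma \ref{lem:sobolev}, and the bound $\sqrt\lambda|c|\le(U)_{\cC_{2R}}$ give
\[
(V^{\hat p})^{1/\hat p}_{\cC_R}\lesssim\sqrt\mu\,(|u-c|^{\hat p})^{1/\hat p}_{\cC_{2R}}+\sqrt\lambda|c|\lesssim\kappa^{-2}(H^p)^{1/p}_{\cC_{KR}},
\]
where $H=U+|F|$. By H\"older's inequality,
\[
(\omega^pV^p)^{1/p}_{\cC_R}\le(\omega)^\alpha_{\cC_R}(V^{\hat p})^{1/\hat p}_{\cC_R}\lesssim\kappa(H^p)^{1/p}_{\cC_{KR}}.
\]
Together with the bound for $w_1$, this proves the lemma.
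\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

Let $\kappa\in(0,1)$ be a number to be fixed at the end, and assume that
\begin{equation}\label{eq:parameters}
\theta+\gamma\le\kappa^{3/\alpha},\qquad\lambda\ge(c_0\kappa R_0)^{-2}.
\end{equation}
Until then, implicit constants do not depend on $\kappa$. Define two functions in $L_p(\bR)$ by
\[
\Phi(t)=\|U(t,\cdot)\|_{L_p(\Omega)},\qquad\Theta(t)=\max\big\{\Phi(t),\kappa^{-1}\|F(t,\cdot)\|_{L_p(\Omega)}\big\}.
\]

\emph{Step 1: mean oscillation.} We claim that each bounded interval $J$ has an open interval $J^*\supset\overline J$ with $|J^*|\le K|J|/\kappa$ and
\begin{equation}\label{eq:osc}
\int_J|\Phi-(\Phi)_J|^p\,dt\lesssim\kappa^p\int_{J^*}\Theta^p\,dt.
\end{equation}

Suppose first that $\lambda|J|\le1/\kappa$. Let $t_0$ be the center of $J$ and put $R^2=|J|/\kappa$. Then $\lambda\le(\kappa R)^{-2}$, and $R$ is small by \eqref{eq:parameters}. By Jensen's inequality, the left-hand side of \eqref{eq:osc} is at most
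\[
\frac1{|J|}\int_J\int_J|\Phi(s)-\Phi(t)|^p\,ds\,dt\le2\sup_{|h|\le\kappa R^2}\|\tau_h\nabla u-\nabla u\|^p_{L_p(S_R)}.
\]
Now apply Lemma \ref{lem:increment}, and then Lemma \ref{lem:error} to a fixed multiple of $\omega$.

Suppose next that $\lambda|J|>1/\kappa$. Let $J^*$ be the concentric interval of twice the length, and take $\eta\in C_c^\infty(J^*)$ with $\eta=1$ on $J$ and $|\eta|+|J||\eta'|\lesssim1$. Then
\[
\fb(\eta u,\varphi)=\int(\eta F\cdot\nabla\varphi+\eta'u\varphi),\qquad|\eta'u\varphi|\lesssim\kappa\,\bI_{J^*}U|\nabla\varphi|.
\]
By \eqref{eq:apriori}, even $\int_J\Phi^p\,dt$ is bounded by the right-hand side of \eqref{eq:osc}. The claim follows.

\emph{Step 2: higher integrability.} Let $\cM$ be the uncentered maximal operator on $\bR$. For $s>0$, the set $O_s=\{\cM(\Theta^p)>s^p\}$ is open and has finite measure, and $\Phi\le s$ almost everywhere outside it. The endpoints of a component $J$ of $O_s$ are not in $O_s$, so $(\Phi)_J\le s$ and $(\Theta^p)_{J^*}\le s^p$. Summing \eqref{eq:osc} over the components, we find
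\[
\int_{\{\Phi>2s\}}\Phi^p\,dt\lesssim\int_{\bR}(\Phi-s)_+^p\,dt\lesssim\kappa^{p-1}s^p|O_s|\lesssim\kappa^{p-1}\int_{\{\Theta>s/2\}}\Theta^p\,dt.
\]
The last step is the weak type $(1,1)$ inequality for $\Theta^p\bI_{\{\Theta>s/2\}}$.

Multiply by $s^{q-p-1}$ and integrate over $0<s<N$. For the finite quantity $I_N=\int_{\bR}\Phi^p\min\{\Phi,N\}^{q-p}\,dt$ this yields
\[
I_N\lesssim\kappa^{p-1}\int_{\bR}\Theta^p\min\{\Theta,N\}^{q-p}\,dt\le\kappa^{p-1}\big(I_N+\kappa^{-q}\|F\|_{q,p}^q\big).
\]
Since $p>1$, we can fix $\kappa=\kappa(d,\Lambda,M,p,q)$ so small that $I_N$ is absorbed on the left. Letting $N\to\infty$ proves the proposition.\qed

\section{Proof of Theorem \ref{thm:main}}\label{S5}

The case $q=p$ is Theorem \ref{thm:Lp}. For existence and the estimate we may assume $T=\infty$, because we can extend $F$ by zero and restrict the solution. We use the norm $\|\nabla u\|_{q,p}$ on $W_{q,p}$.

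\medskip
\emph{Case 1: $q>p$.} Uniqueness, for every $T$, follows from Lemma \ref{lem:unique}. For existence we may assume by density that $F\in(L_p\cap L_{q,p})^{d+1}$. Theorem \ref{thm:Lp} gives a solution $u\in W_p$, and Proposition \ref{prop:main} gives the estimate.

It remains to check the Dirichlet condition in the sense that $u\in W_{q,p}$. Choose $\varphi_n\in C^\infty_{\cD}$ with $\nabla\varphi_n(t,\cdot)\to\nabla u(t,\cdot)$ in $L_p(\Omega)$ for almost every $t$, and put
\[
Z_n=\{t:\|\nabla\varphi_n(t,\cdot)\|_{L_p(\Omega)}\le2\|\nabla u(t,\cdot)\|_{L_p(\Omega)}\}.
\]
Mollifying $\bI_{Z_n}$ shows that $\bI_{Z_n}\varphi_n\in W_{q,p}$. By dominated convergence, $\|\nabla(\bI_{Z_n}\varphi_n-u)\|_{q,p}\to0$.

\medskip
\emph{Case 2: $q<p$.} The range \eqref{eq:p} is invariant under $p\mapsto p'$, and our assumptions are invariant under $t\mapsto-t$. Since $q'>p'$, Case 1 applies in $W_{q',p'}$ to the backward form
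\[
\fb^*(v,\varphi)=\int(v\varphi_t+A\nabla v\cdot\nabla\varphi).
\]
For test functions on $\cQ$ we have $\fb^*(\varphi,\psi)=\fb(\psi,\varphi)$. As in \eqref{eq:apriori}, it follows that
\[
\|\nabla\varphi\|_{q',p'}\lesssim\|\fb(\cdot,\varphi)\|_{(W_{q,p})^*}.
\]
Thus $\fb(\cdot,\varphi)\mapsto\int F\cdot\nabla\varphi$ is a well-defined functional of norm $\lesssim\|F\|_{q,p}$ on a subspace of $(W_{q,p})^*$. By the Hahn--Banach theorem and reflexivity, it is represented by some $u\in W_{q,p}$ with $\|\nabla u\|_{q,p}\lesssim\|F\|_{q,p}$. This $u$ satisfies \eqref{eq:weak}.

For uniqueness, let $u\in W_{q,p}$ solve the homogeneous problem in $\cQ^T$. Let $T'<T''<T$ and $\psi\in C_c^\infty(\cQ^{T'})$. Solve $\fb^*(v,\varphi)=\int\psi\varphi$ on all of $\cQ$, with $v\in W_{q',p'}$. Uniqueness for the backward problem in $\{t>T'\}$ shows that $v=0$ there. After a cut-off in $t$, we may regard $u$ as an element of $W_{q,p}$ on $\cQ$ that solves the homogeneous problem for $t<T''$.

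For small $\rho$, choose a smooth $\zeta$ with values in $[0,1]$ such that
\[
\zeta=0\text{ on }\Gamma+\bQ_\rho(0),\qquad\zeta=1\text{ outside }\Gamma+\bQ_{3\rho}(0),\qquad|D\zeta|^2+|\zeta_t|\lesssim\rho^{-2}.
\]
Let a superscript $\varepsilon$ denote convolution in $t$ with an even mollifier supported in $(-\varepsilon,\varepsilon)$, where $4\varepsilon<\min\{\rho^2,T''-T'\}$. The map $\varphi\mapsto(\zeta\varphi^\varepsilon)^\varepsilon$ preserves test functions. Indeed, if $(t,x)\in\cD$, then the segment $[t-2\varepsilon,t+2\varepsilon]\times\{x\}$ either lies in $\cD$ or meets $\Gamma$. In the first case $\varphi$ vanishes near it, and in the second case $\zeta$ does.

By density, we may test the equation for $v$ with $(\zeta u^\varepsilon)^\varepsilon$ and the equation for $u$ with $(\zeta v^\varepsilon)^\varepsilon$. In the difference of the two identities, the terms with time derivatives add up to $\int_{\cQ}\zeta_tu^\varepsilon v^\varepsilon$. Letting $\varepsilon\to0$, we obtain
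\[
\int_{\cQ}\psi\zeta u=\int_{\cQ}\big(\zeta_tuv+u\,aDv\cdot D\zeta-v\,aDu\cdot D\zeta\big).
\]
Apply \eqref{eq:hardy} to $u$ and $v$, with both radii equal to $6\rho$. The right-hand side is then bounded in absolute value by a constant times
\[
\|\bI_{E_{K\rho}}Du\|_{q,p}\|Dv\|_{q',p'},
\]
which tends to zero as $\rho\to0$. Hence $\int_{\cQ}\psi u=0$. As $\psi$ and $T'$ were arbitrary, $u=0$ in $\cQ^T$.\qed

\medskip
The cut-off $\zeta$ in the last argument is needed only for $q<p$ with a moving separation, a case not included in \cite{CDL23}. If $\Gamma$ is independent of time, one can take $\zeta\equiv1$.

\end{document}
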